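\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lemma}{\bf Lemma}
\newtheorem{defn}{\bf Definition}
\newtheorem{thm}{\bf Theorem}
\newtheorem{rem}{\bf Remark}
\newtheorem{ex}{\bf Example}
\newcommand{\Cov}{\overline{\mathrm{Cov}}}

\begin{document}

\title{A Short Proof of the Generalized Degrees of Freedom Region of the MIMO Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karmakar and Varanasi determined the generalized degrees of freedom (GDoF) region of the two-user MIMO Gaussian interference channel for all antenna numbers and link exponents. A short, self-contained proof of their theorem is given here. The converse and the coding argument both lead to one family of inequalities in two auxiliary rates, the former through one entropy calculation and the latter through one union bound. Messages are given random labels instead of being split, which lets the auxiliary rates be arbitrary real numbers. The five joint bounds of the region then say only that three intervals are compatible. No multiuser coding theorem or earlier capacity bound is used. A misprint in the seventh bound of the original statement is also corrected.
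\end{abstract}

\section{Introduction}
The GDoF region describes the capacity region to first order when the link strengths grow as different powers of a nominal signal-to-noise ratio (SNR). Etkin, Tse and Wang \cite{ETW} defined it and found it for the scalar interference channel (IC). For the MIMO IC, equal exponents were treated in \cite{JF} and a class of symmetric channels in \cite{PBT}. Karmakar and Varanasi settled the general case in \cite{KV}, with details in \cite{KVlong}.

Their proof rests on the constant-gap theorem of \cite{KVgap}. The outer bound there starts from the seven bounds of Telatar and Tse \cite{TT} and maximizes them using a conditional maximum-entropy lemma, Woodbury's identity and a matrix monotonicity lemma. The inner bound starts from the Han--Kobayashi (HK) theorem \cite{HK}, with fourteen constraints on four sub-rates. Projecting these gives more inequalities than the outer bound has, and the surplus needs a further argument (see also \cite{CMGE}). Separate lemmas in \cite{KVlong} then give the asymptotics of the determinants. For scalar channels, Bresler and Tse \cite{BT} found another route, through an approximation by a deterministic channel.

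The proof in this paper is built on the inequality
\[
r_i-a s_i+b s_j\le F_i(a,b),\qquad a,b\in\{0,1\},
\]
where $r_1,r_2$ are the rates and $s_1,s_2$ are \emph{unconstrained} real numbers. In the converse, $s_i$ is the information that user $i$ sends across its cross link. In the code, $s_i$ is the rate of a random label attached to the message of user $i$. Since both directions give the same system, the seven bounds need not be derived one by one. Since $0\le s_i\le r_i$ is not imposed, no surplus inequality arises. A fixed linear estimator replaces the optimization over input covariances, and one expansion into minors gives all the exponents.

Several ingredients are borrowed. The private covariance is that of \cite{KVgap}. The side information in the converse comes from \cite{EC,ETW,TT}, and \cite{BT} reads the common rate off the interfering signal in the deterministic model. The code is a variant of HK superposition, with the four error types of \cite{CMGE}. Random labels are the random partition of Han and Costa \cite{HC}, which Liu and Chen \cite{LC} applied to the IC. Muramatsu \cite{Mur} showed, with a different code and more auxiliary rates, that the HK region needs no rate splitting. Sign constraints on auxiliary rates have been relaxed in other problems, for example in \cite{YGA}. The contribution here is the reduction of the whole theorem to one unconstrained system, with a direct proof of each direction.

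Section~\ref{sec_prelim} gives the model and proves four lemmas. Section~\ref{sec_main} states the theorem and deduces it from them. Section~\ref{sec_insights} comments on the proof, and Section~\ref{sec_conclusion} concludes.

\section{Channel Model and Preliminaries}
\label{sec_prelim}
Throughout, $\{i,j\}=\{1,2\}$, logarithms are natural, $x^+=\max\{x,0\}$, and $\preceq$ is the positive semidefinite order. Transmitter $i$ has $M_i$ antennas and receiver $i$ has $N_i$. Signals are blocks of $n$ vectors, on which matrices act symbol by symbol. Receiver $i$ observes
\begin{equation}
Y_i=G_{ii}X_i+G_{ji}X_j+Z_i,
\end{equation}
where $G_{kl}=\rho^{\alpha_{kl}/2}H_{kl}\in\mathbb{C}^{N_l\times M_k}$. The noises $Z_1,Z_2$ are independent, with i.i.d.\ $\mathcal{CN}(0,I)$ symbols, and the inputs satisfy $\mathbb{E}\|X_i\|^2\le n$. The exponents are nonnegative, with $\alpha_{11}=1$ and $\alpha_{22}>0$. The entries of the $H_{kl}$ are drawn i.i.d.\ from a continuous distribution, and are then fixed and known to all terminals. The capacity region $\mathcal{C}(\rho)$ is the closure of the set of rate pairs achievable with independent messages and vanishing average error probability.

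\begin{defn}
The GDoF region $\mathcal{D}$ consists of the pairs $(d_1,d_2)$ of the form
\[
d_i=\lim_{\rho\to\infty}\frac{R_i(\rho)}{\alpha_{ii}\log\rho},\qquad (R_1(\rho),R_2(\rho))\in\mathcal{C}(\rho).
\]
\end{defn}

Let $K_i=(I+G_{ij}^\dagger G_{ij})^{-1}$. The singular value decomposition of $G_{ij}$ shows that
\begin{equation}
\label{eq_K}
K_i\preceq I,\qquad G_{ij}K_iG_{ij}^\dagger\preceq I.
\end{equation}
For $a,b\in\{0,1\}$, with $K_i^0=I$ and $K_i^1=K_i$, put
\begin{align}
\Sigma_i(a,b)&=I+G_{ii}K_i^aG_{ii}^\dagger+b\,G_{ji}G_{ji}^\dagger,\nonumber\\
L_i(a,b)&=\log\det\Sigma_i(a,b).
\end{align}

\subsection{Three intervals}
\begin{defn}
Given any eight real numbers $F_i(a,b)$, let $\mathcal{P}(F)$ be the set of $(r_1,r_2)\in\mathbb{R}^2$ for which some $(s_1,s_2)\in\mathbb{R}^2$ satisfies
\begin{equation}
\label{eq_system}
r_i-a s_i+b s_j\le F_i(a,b)\quad\text{for all } i,a,b.
\end{equation}
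\end{defn}

\begin{lemma}
\label{lem_intervals}
The set $\mathcal{P}(F)$ is described by the following seven inequalities, where $i=1,2$:
\begin{subequations}
\label{eq_seven}
\begin{align}
r_i&\le F_i(0,0),\label{eq_a}\\
r_1+r_2&\le F_i(1,0)+F_j(0,1),\label{eq_b}\\
r_1+r_2&\le F_1(1,1)+F_2(1,1),\label{eq_c}\\
2r_i+r_j&\le F_i(0,1)+F_i(1,0)+F_j(1,1).\label{eq_d}
\end{align}
\end{subequations}
In particular, it is closed.
\end{lemma}

\begin{IEEEproof}
The case $a=b=0$ of \eqref{eq_system} is \eqref{eq_a}. The other cases say that
\begin{align*}
s_i\in[l_i,u_i]&:=[r_i-F_i(1,0),\;F_j(0,1)-r_j],\\
s_1-s_2\in[l_0,u_0]&:=[r_1-F_1(1,1),\;F_2(1,1)-r_2].
\end{align*}
These three intervals are nonempty exactly when \eqref{eq_b} and \eqref{eq_c} hold. The first two then allow $s_1-s_2$ to take precisely the values in $[l_1-u_2,\,u_1-l_2]$. This interval meets $[l_0,u_0]$ exactly when $l_1-u_2\le u_0$ and $l_0\le u_1-l_2$, which is \eqref{eq_d}.
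\end{IEEEproof}

\subsection{The converse}
For a block $V$, let $\Cov(V)$ be the average of the covariance matrices of its $n$ symbols. The power constraint gives $\Cov(X_i)\preceq I$. We use the usual Gaussian maximum-entropy bound: if $\Cov(V)\preceq\Sigma$, then $h(V)\le n\log\det(\pi e\Sigma)$.

\begin{lemma}
\label{lem_converse}
$\mathcal{C}(\rho)\subseteq\mathcal{P}(L)$.
\end{lemma}

\begin{IEEEproof}
Take a sequence of codes achieving $(R_1,R_2)$. For the code of length $n$, define
\[
S_i=G_{ij}X_i+Z_j,\quad ns_i=I(X_i;S_i)=h(S_i)-h(Z_j).
\]
Fix $i,a,b$ and let $Y=G_{ii}X_i+bG_{ji}X_j+Z_i$. Then $X_i\to Y\to Y_i$ is a Markov chain, and $(X_i,S_i)$ is independent of $(X_j,Z_i)$. By Fano's inequality, with $\delta_n\to0$,
\begin{align}
n(R_i-\delta_n)&\le I(X_i;Y,aS_i)\nonumber\\
&=ans_i+h(Y|aS_i)-h(bG_{ji}X_j+Z_i)\nonumber\\
&=ans_i-bns_j+h(Y|aS_i)-h(Z_i).\label{eq_fano}
\end{align}
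Subtract from $X_i$ a linear estimate based on $aS_i$:
\[
\tilde X=X_i-aK_iG_{ij}^\dagger S_i=K_i^a(X_i-aG_{ij}^\dagger Z_j).
\]
Then $\Cov(\tilde X)\preceq K_i^a(I+aG_{ij}^\dagger G_{ij})K_i^a=K_i^a$. Since $\tilde X$, $X_j$ and $Z_i$ are independent,
\begin{align*}
h(Y|aS_i)&\le h(G_{ii}\tilde X+bG_{ji}X_j+Z_i)\\
&\le nL_i(a,b)+h(Z_i).
\end{align*}
With \eqref{eq_fano}, this gives $(R_1-\delta_n,R_2-\delta_n)\in\mathcal{P}(L)$. The lemma follows because $\mathcal{P}(L)$ is closed.
\end{IEEEproof}

\subsection{The coding scheme}
Let $\mu=M_1+M_2$ and $\gamma_i=N_i(3+\log\mu)$.

\begin{lemma}
\label{lem_code}
If $(r_1,r_2)\in\mathcal{P}(L)$, then
\[
\big((r_1-\gamma_1)^+,(r_2-\gamma_2)^+\big)\in\mathcal{C}(\rho).
\]
\end{lemma}

\begin{IEEEproof}
Let $(s_1,s_2)$ satisfy \eqref{eq_system} with $F=L$, and put $R_i=r_i-\gamma_i$. User $i$ has $\lceil e^{nR_i}\rceil$ messages, so its rate is at least $R_i^+$. It also has $\lceil e^{ns_i}\rceil$ labels. The only property of these counts needed below is
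\begin{equation}
\label{eq_ceil}
\lceil e^{x}\rceil-1\le e^{x}\le\lceil e^{x}\rceil\quad\text{for every real }x.
\end{equation}

\emph{Encoding.} For each label $\ell$, draw a block $W_i(\ell)$ with i.i.d.\ $\mathcal{CN}(0,(I-K_i)/\mu)$ symbols. For each message $m$, draw a uniform label $c_i(m)$ and a block $U_i(m)$ with i.i.d.\ $\mathcal{CN}(0,K_i/\mu)$ symbols. All draws are independent. The codeword is
\[
X_i(m)=W_i(c_i(m))+U_i(m).
\]

\emph{Decoding.} For a message $m$ of user $i$ and a label $\ell$ of user $j$, receiver $i$ forms
\[
V(m,\ell)=Y_i-G_{ii}X_i(m)-G_{ji}W_j(\ell)
\]
and accepts the pair if $\|V(m,\ell)\|^2\le2nN_i$. It outputs the message of any accepted pair.

\emph{Error probability.} By symmetry, assume that both users send message $1$. The true pair has residual $G_{ji}U_j(1)+Z_i$, whose symbols have covariance at most $\frac32I$ by \eqref{eq_K}. By the law of large numbers, it is accepted with probability tending to one.

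Give a pair $(m,\ell)$ with $m\ne1$ the type $(a,b)$, where
\[
a=\mathbf{1}\{c_i(m)=c_i(1)\},\qquad b=\mathbf{1}\{\ell\ne c_j(1)\}.
\]
By \eqref{eq_ceil}, there are at most $e^{nR_i}$ wrong messages, each has $a=1$ with probability at most $e^{-ns_i}$, and at most $e^{ns_j}$ labels have $b=1$. Exactly one label has $b=0$. So the expected number of pairs of type $(a,b)$ is at most
\begin{equation}
\label{eq_count}
e^{n(R_i-as_i+bs_j)}\le e^{n(L_i(a,b)-\gamma_i)}.
\end{equation}
Now condition on the maps $c_1,c_2$. For a pair of type $(a,b)$, the residual
\[
G_{ii}\big(X_i(1)-X_i(m)\big)+G_{ji}\big(X_j(1)-W_j(\ell)\big)+Z_i
\]
is a sum of three independent blocks with i.i.d.\ centered complex Gaussian symbols. The two differences have symbol covariances $2K_i^a/\mu$ and $(K_j+2b(I-K_j))/\mu\succeq bI/\mu$. Hence the residual $V$ has symbol covariance $\Gamma\succeq\Sigma_i(a,b)/\mu$. By Markov's inequality, the pair is accepted with probability at most
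\begin{align}
e^{2nN_i}\,\mathbb{E}\,e^{-\|V\|^2}&=e^{2nN_i}\det(I+\Gamma)^{-n}\nonumber\\
&\le e^{n(\gamma_i-N_i-L_i(a,b))}.\label{eq_pair}
\end{align}
Multiply \eqref{eq_count} by \eqref{eq_pair} and sum over the four types. The probability that a pair with $m\neq1$ is accepted is at most $4e^{-nN_i}$.

Finally, let a transmitter send zero whenever its codeword has energy above $n$. The symbols have mean energy $M_i/\mu<1$, so this adds only $o(1)$ to the error probability. Some sequence of realizations of the code therefore meets the power constraint and has vanishing error probability.
\end{IEEEproof}

\subsection{The high-SNR exponents}
\begin{defn}
Form a list in which each number $x_k\ge0$ appears $u_k$ times. The sum of its $u$ largest entries, or of all entries if there are fewer than $u$, is denoted by $f(u,(x_1,u_1),(x_2,u_2),\dots)$.
\end{defn}

With two pairs this is the function $f$ of \cite{KV}, and with three it is the function $g$ there. Put $m_{ij}=\min\{M_i,N_j\}$, $k_i=(M_i-N_j)^+$ and $\beta_{ij}=(\alpha_{ii}-\alpha_{ij})^+$. From now on, $F$ denotes the array
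\begin{equation}
\label{eq_F}
\begin{aligned}
F_i(0,0)&=\alpha_{ii}\min\{M_i,N_i\},\\
F_i(0,1)&=f(N_i,(\alpha_{ji},M_j),(\alpha_{ii},M_i)),\\
F_i(1,0)&=f(N_i,(\beta_{ij},m_{ij}),(\alpha_{ii},k_i)),\\
F_i(1,1)&=f(N_i,(\alpha_{ji},M_j),(\beta_{ij},m_{ij}),(\alpha_{ii},k_i)).
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem_exponent}
With probability one over the channel matrices, $L_i(a,b)=F_i(a,b)\log\rho+O(1)$ as $\rho\to\infty$.
\end{lemma}

\begin{IEEEproof}
A nonzero polynomial in independent atomless variables is almost surely nonzero, by induction and Fubini's theorem. So we may condition on cross matrices all of whose minors are nonzero. Write $H_{ij}^\dagger H_{ij}=T\,\mathrm{diag}(\lambda_p)\,T^\dagger$ with $T$ unitary. Exactly $m_{ij}$ of the $\lambda_p$ are positive. Let $A=[\,H_{ii}T\;\;H_{ji}\,]$.

Any given set of at most $N_i$ columns of $A$ is linearly independent for some value of $H_{ii}$, because those taken from $H_{ji}$ are independent and $H_{ii}T$ can be any matrix. One maximal minor of that set is thus a nonzero polynomial in the entries of $H_{ii}$. Hence, almost surely, all such sets are independent.

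We have $\Sigma_i(a,b)=I+A\,\mathrm{diag}(w_p)A^\dagger$, with weights $w_p=\rho^{\alpha_{ii}}(1+\rho^{\alpha_{ij}}\lambda_p)^{-a}$ on the first $M_i$ columns and $w_p=b\rho^{\alpha_{ji}}$ on the rest. The Cauchy--Binet formula gives
\begin{equation}
\label{eq_CB}
\det\Sigma_i(a,b)=\sum_J\det(A_J^\dagger A_J)\prod_{p\in J}w_p,
\end{equation}
where $J$ runs over sets of columns and the empty set contributes $1$. The coefficient $\det(A_J^\dagger A_J)$ does not depend on $\rho$. It is positive for $|J|\le N_i$ and zero otherwise. The nonzero weights are $\Theta(\rho^{\theta_p})$, where $\theta_p$ equals $\alpha_{ii}-a\alpha_{ij}$ for $m_{ij}$ columns, $\alpha_{ii}$ for $k_i$ columns, and $\alpha_{ji}$ for $bM_j$ columns. The exponent of \eqref{eq_CB} is therefore the largest sum of at most $N_i$ of the $\theta_p$. Such a sum omits negative terms, so it equals $F_i(a,b)$.
\end{IEEEproof}

\section{The GDoF Region of the MIMO IC}
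\label{sec_main}
\begin{thm}[Karmakar and Varanasi \cite{KV}]
\label{thm_main}
With probability one, $\mathcal{D}$ is the set of nonnegative pairs $(d_1,d_2)$ such that
\begin{align*}
d_1&\le\min\{M_1,N_1\},\\
d_2&\le\min\{M_2,N_2\},\\
d_1+\alpha_{22}d_2&\le F_2(0,1)+F_1(1,0),\\
d_1+\alpha_{22}d_2&\le F_1(0,1)+F_2(1,0),\\
d_1+\alpha_{22}d_2&\le F_1(1,1)+F_2(1,1),\\
2d_1+\alpha_{22}d_2&\le F_1(0,1)+F_1(1,0)+F_2(1,1),\\
d_1+2\alpha_{22}d_2&\le F_2(0,1)+F_2(1,0)+F_1(1,1),
\end{align*}
where $F$ is given by \eqref{eq_F}.
\end{thm}

\begin{IEEEproof}
Put $r_i=\alpha_{ii}d_i$. By Lemma~\ref{lem_intervals}, the seven bounds say that $r\in\mathcal{P}(F)$.

Every pair in $\mathcal{C}(\rho)$ satisfies \eqref{eq_seven} with $L$ in place of $F$, by Lemma~\ref{lem_converse}. Dividing by $\log\rho$ and using Lemma~\ref{lem_exponent} shows that every point of $\mathcal{D}$ satisfies the bounds.

Conversely, let $r\in\mathcal{P}(F)$ be nonnegative. By Lemma~\ref{lem_exponent}, there is a constant $\kappa$ such that $L\ge F\log\rho-\kappa$ entrywise for large $\rho$. Multiplying \eqref{eq_system} by $\log\rho$ gives $(r_1\log\rho-\kappa,\,r_2\log\rho-\kappa)\in\mathcal{P}(L)$. By Lemma~\ref{lem_code}, the rates $(r_i\log\rho-\kappa-\gamma_i)^+$ are achievable, so $(d_1,d_2)\in\mathcal{D}$.
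\end{IEEEproof}

\begin{rem}[The seventh bound]
In the arXiv texts \cite{KV,KVlong}, the first term of the last bound is printed as $f(M_2,(\alpha_{21},N_1),(\alpha_{22},N_2))$. It should be
\[
F_2(0,1)=f(N_2,(\alpha_{12},M_1),(\alpha_{22},M_2)),
\]
which agrees with the sixth bound under exchange of the users, and with the finite-SNR bound in \cite[Lemma~1]{KVlong}. The printed form is false. For single antennas with $\alpha_{22}=1$, $\alpha_{12}=2$ and $\alpha_{21}=0$, it reads $d_1+2d_2\le2$. Yet $(1,1)$ is achievable, since receiver~1 sees interference at the noise level and receiver~2 can decode and cancel user~1 first. Apart from this term, Theorem~\ref{thm_main} is the statement in \cite{KV}.
\end{rem}

\begin{ex}
Let $(M_1,N_1,M_2,N_2)=(3,3,2,2)$, $\alpha_{22}=1$ and $\alpha_{12}=\alpha_{21}=\frac23$, a channel considered in \cite{KV}. At $(d_1,d_2)=(1,2)$, the three intervals are
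\[
s_1\in[-\tfrac23,0],\quad s_2\in[\tfrac43,2],\quad s_1-s_2\in[-\tfrac43,-\tfrac23].
\]
The choice $(s_1,s_2)=(0,\frac43)$ meets all three conditions. The point is thus achieved with one label for user~1 and $\lceil\rho^{4n/3}\rceil$ labels for user~2.
\end{ex}

\section{Some Insights}
\label{sec_insights}
\subsection{Why labels are simpler than sub-messages}
If $s_i$ is the rate of a sub-message, it must satisfy $0\le s_i\le r_i$, and these constraints enter the elimination. For instance, $s_j\le r_j$ combines with \eqref{eq_system} to give $r_i\le F_i(1,0)+F_j(1,1)$, which is not among the seven bounds. In \cite{CMGE}, such bounds are removed by taking a union over three input distributions. A label can have any rate. If $s_i\le0$ there is a single label, and if $s_i$ exceeds the message rate then most labels go unused. The count \eqref{eq_count} holds in both cases.

\subsection{Arbitrary channel matrices}
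Lemmas~\ref{lem_intervals}--\ref{lem_code} assume nothing about the matrices. They recover the outer bound of \cite{KVgap} and show that it is achievable to within $\gamma_i$ nats for user $i$, a larger constant than the one obtained there. Identity \eqref{eq_CB} also holds for all matrices. Hence \eqref{eq_seven}, with $r_i=\alpha_{ii}d_i\ge0$, gives the GDoF region of every channel, including rank-deficient ones. One takes $F_i(a,b)$ to be the largest value of $\sum_{p\in J}\theta_p$ over linearly independent sets $J$ of columns of nonzero weight.

\section{Conclusion}
\label{sec_conclusion}
The GDoF region of the two-user MIMO IC is the nonnegative part of the projection of the system \eqref{eq_system}. Every reliable code yields a solution of this system, and every solution yields a code with a bounded loss in rate. The seven bounds follow by comparing three intervals, and their values follow from the largest term of one determinant expansion.

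\end{document}
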